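\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\A{\mathbb A}
\newcommand\bG{\mathbf G}
\newcommand\bH{\mathbf H}
\newcommand\cA{\mathcal A}
\newcommand\be{\mathbf e}
\newcommand\bc{\mathbf c}
\newcommand\aut{\widehat{\mathbf G}_{v,\mathrm{aut}}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\exs}{\operatorname{exsupp}}
\numberwithin{equation}{section}

\begin{document}

\title{On automorphic duals and Arthur packets}
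\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe automorphic duals of $p$-adic symplectic and split odd orthogonal groups in terms of Arthur packets. For the split group over any number field, every representation of Arthur type is automorphic, and it is isolated in the automorphic dual exactly when it is primitive. This answers a question of Tadi\'c, without the Ramanujan conjecture. For every global form of $\SO(2n+1)$ we determine which representations of Arthur type are automorphic. For totally definite groups we determine the whole automorphic dual. In particular, for $n\geq2$, the spectra of all lattices in $\Sp(2n,F)$ have as their closure the union of the Arthur packets whose $\SL(2)$ is principal in a Levi subgroup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Tad22} M. Tadi\'c proposed to understand unitarizability through Arthur packets, for the groups $S_n=\Sp(2n,F)$ and split $S_n=\SO(2n+1,F)$ over a $p$-adic field $F$ of characteristic $0$. He conjectured that unitarizable representations at critical points are of Arthur type. This is now a theorem of H. Atobe and A. M\'inguez, valid for all representations of good parity \cite{AM}. The same paper raises a second problem, about automorphic duals, and these are our subject.

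Let $k$ be a number field with a place $v$ such that $k_v=F$. Let $\bG$ be a $k$-form of $\Sp(2n)$ or $\SO(2n+1)$ which splits at $v$, and identify $\bG(k_v)$ with $S_n$. The \emph{automorphic dual}
$$
\aut
$$
is the support of the representation of $S_n$ on $L^2(\bG(k)\backslash\bG(\A))$ (\cite{BLS}, \cite{Clo07}). To determine this closed subset of the unitary dual is the generalized Ramanujan problem for $\bG$ \cite{Sar}.

Denote by $\cA$ the set of representations of Arthur type. One calls $\pi\in\cA$ \emph{primitive} if it has no embedding into $\tau_1\times\dots\times\tau_l\rtimes\pi_0$, $l\geq1$, with unitarizable Speh representations $\tau_i$ and $\pi_0$ of Arthur type. Question 1.3 of \cite{Tad22} asks whether all primitive representations are isolated points of the automorphic dual. We show that they are. Call an irreducible representation \emph{half-integral} if the exponents of its cuspidal support lie in $\frac12\Z$.

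\begin{theorem}\label{thm-split}
Let $\bG$ be split.
\begin{enumerate}
\item The half-integral elements of $\aut$ are exactly the representations of Arthur type.
\item A representation of Arthur type is isolated in $\aut$ if and only if it is primitive. Each primitive representation is a local component of the discrete spectrum of $\bG$.
\item The equality $\aut=\cA$ holds for all $n$ if and only if the Ramanujan conjecture holds at $v$ for all general linear groups over $k$.
\end{enumerate}
\end{theorem}

For other forms of $\bG$ some packets disappear, although the group $S_n$ stays the same. Put $N=2n+1$ in the symplectic case and $N=2n$ in the orthogonal case. The restriction of an A-parameter $\psi$ to the Arthur $\SL(2,\C)$ gives a partition $\lambda=\lambda(\psi)$ of $N$. Let $b_1>b_2>\cdots$ be the parts of $\lambda$ which have odd multiplicity, and set
$$
r(\psi)=r(\lambda):=(b_2-1)+(b_4-1)+\cdots,
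\qquad
\cA_r:=\bigcup_{r(\psi)\leq r}\Pi_\psi .
$$
Then $\cA_0\subseteq\cA_1\subseteq\dots\subseteq\cA_n=\cA$. We have $r(\psi)=0$ exactly when the Arthur $\SL(2,\C)$ is principal in a Levi subgroup. Define $\cA_r^+$ in the same way, but allow the summands of $\psi$ to be twisted by real exponents of absolute value at most
$$
\theta:=\tfrac12-\tfrac1{N^2+1},
$$
and keep only unitarizable members. Let $r(\bG)$ be the least of the $k_u$-ranks of $\bG$ at the archimedean places $u$. We call $\bG$ \emph{totally definite} if all these ranks are $0$. We call $\psi$ \emph{elliptic} if it is multiplicity free and of good parity.

\begin{theorem}\label{thm-main}
Let $\bG$ be any form of $\SO(2n+1)$ which splits at $v$, or a form of $\Sp(2n)$ which splits at $v$ and is split or totally definite. Put $r=r(\bG)$.
\begin{enumerate}
\item We have $\cA_r\subseteq\aut\subseteq\cA_r^+$, and $\cA_r$ is the set of half-integral elements of $\aut$.
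\item If $\bG$ is totally definite, then $\aut=\cA_0$. In the other cases $\aut=\cA_r$ if the Ramanujan conjecture holds at $v$ for $\GL(m)$, $m\leq N$.
\item A representation $\pi\in\cA_r$ is isolated in $\aut$ if and only if every A-parameter $\psi$ with $\pi\in\Pi_\psi$ and $r(\psi)\leq r$ is elliptic.
\item If $\psi$ is elliptic and $r(\psi)\leq r$, then each member of $\Pi_\psi$ is a local component of the discrete spectrum of $\bG$.
\end{enumerate}
\end{theorem}

For example, take the unramified representation of $\SO(11,F)$ attached to the partition $(6,4)$. It is automorphic for $\SO(V)$ exactly when $V$ has Witt index at least $3$ at every real place (see Remark \ref{rem-ex}).

For symplectic groups we obtain a statement about the topological group $S_n$ alone.

\begin{theorem}\label{thm-lattice}
Let $S_n=\Sp(2n,F)$, $n\geq2$, and let $\Gamma$ be a lattice in $S_n$. For an irreducible unitarizable representation $\pi$ of $S_n$ the following are equivalent:
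\begin{enumerate}
\item[(a)] $\pi$ is a limit of representations occurring in $L^2(\Gamma_j\backslash S_n)$, for some lattices $\Gamma_j$.
\item[(b)] The same holds with subgroups $\Gamma_j$ of finite index in $\Gamma$.
\item[(c)] $\pi$ belongs to an Arthur packet whose Arthur $\SL(2,\C)$ is principal in a Levi subgroup.
\end{enumerate}
\end{theorem}

Two things are left open. If $\bG$ is not totally definite, we cannot exclude further points of $\aut$, possibly isolated, which would come from failures of the Ramanujan conjecture. Also, we do not treat the forms of $\Sp(2n)$ which are neither split nor totally definite.

We now comment on earlier work. Isolation of the trivial representation is property $(\tau)$ \cite{Clo03}. Tadi\'c described the isolated points of unramified automorphic duals, assuming the Ramanujan and ``Arthur $+\,\epsilon$'' conjectures \cite{Tad10}. The relevant unramified representations are automorphic by the residue constructions of C. M\oe glin and G. Mui\'c (see \cite{Mui}). For split groups, the fact that local components lie in $\cA^+_n$ is a known consequence of \cite{Art13}. The unitarizable members of packets with non-zero exponents were determined in \cite{AM} and \cite{HJLLZ}. The idea of combining the stable trace formula with the bound $\theta$ to get spectral gaps for inner forms is due to N. Bergeron and L. Clozel \cite{BC}, who used it at real places. Our construction of automorphic representations follows the globalization arguments of \cite{Clo86}, \cite{BLS} and \cite[chapters 6 and 7]{Art13}, and uses stabilizing functions in the sense of \cite{Lab}. Here, however, both $k$ and $\bG$ are given in advance.

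For definite groups which are quasi-split at all finite places, the multiplicity formula was proved by O. Ta\"\i bi \cite{Tai}. This does not cover all lattices, and we use no multiplicity formula for inner forms. The main difficulty is then with quaternionic groups. Their test functions transfer to functions on $\SO(2m)$ which need not be invariant under the outer automorphism, so Arthur's stable multiplicity formula does not apply. We get around this by a local argument. As in \cite{Tad22}, we use the classification of \cite{Art13}; the results on which it was conditional are supplied by \cite{AGIKMS} and \cite{HD}.

The paper is organized as follows. Section \ref{sec-not} fixes notation. Section \ref{sec-par} recalls facts about A-packets and studies their limits. Section \ref{sec-st} contains the local argument just mentioned, and section \ref{sec-real} explains the number $r(\lambda)$. The upper bound for $\aut$ is proved in section \ref{sec-up} and the lower bound in section \ref{sec-low}. The last section completes the proofs and gives a local description of primitive representations.

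\section{Notation}\label{sec-not}

\subsection{Representations}
We use the notation of \cite{Tad22}. Thus $\nu=|\det|_F$, and $\times$, $\rtimes$ denote normalized parabolic induction. The exponent of a cuspidal representation $\rho$ of a general linear group is $e(\rho)$, and $e(\Delta)$ is the average exponent of a segment $\Delta$. We write $\deg\rho$ and $\deg\Delta$ for the size of the corresponding general linear group. Further, $L(\Delta_1,\dots,\Delta_l)$ is the Langlands quotient, $\supp$ is the cuspidal support, $u_\rho(a,b)$ is the Speh representation, and $\pi^t$ is the Aubert dual of $\pi$. The irreducible representation of $\SL(2,\C)$ of dimension $a$ is $E_a$.

We shall also need other quasi-split symplectic and special orthogonal groups $H$, always with dual group of degree at most $N$. If $H=\SO(2m,F)$, then representations are taken up to conjugation by $\operatorname{O}(2m,F)$. Their characters are evaluated on \emph{symmetric} functions, i.e. those invariant under the outer automorphism.

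\subsection{Topology of the unitary dual}
A representation $\pi$ lies in the closure of a subset $X$ of the unitary dual if and only if
\begin{equation}\label{weak}
\|\pi(h)\|\leq\sup_{\sigma\in X}\|\sigma(h)\|\quad\text{for all test functions }h.
\end{equation}
The unitary dual is second countable and its points are closed. The cuspidal support depends continuously on the representation, and cuspidal representations of a group with compact center are isolated \cite{Tad88}. For real groups, the infinitesimal character is continuous.

\section{Parameters of A-packets and their limits}\label{sec-par}

\subsection{Parameters}
A \emph{parameter} for $H$ will mean a representation
$$
\psi=\bigoplus_i\ \nu^{x_i}\rho_i\otimes E_{a_i}\otimes E_{b_i},\qquad e(\rho_i)=0,\quad x_i\in[-\theta,\theta],
$$
of $W_F\times\SL(2,\C)\times\SL(2,\C)$ which is self-dual, with the type, dimension and determinant prescribed by ${}^LH$. It is an \emph{A-parameter} if all $x_i$ are $0$. It is elliptic if its summands are distinct and self-dual of the same type as $\psi$. Put $\pi_\psi=\times_i\,\nu^{x_i}u_{\rho_i}(a_i,b_i)$, and let $\psi^t$ be obtained by exchanging the two factors $\SL(2,\C)$.

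Each parameter can be written as
\begin{equation}\label{family}
\psi(z)=\psi_0\oplus\bigoplus_{i=1}^l(\nu^{z_i}\xi_i\oplus\nu^{-z_i}\tilde\xi_i),\qquad z\in\C^l,\quad|\operatorname{Re}z_i|\leq\theta,
\end{equation}
where $\psi_0$ is elliptic and the $\xi_i$ are irreducible and bounded on $W_F$. We write $\psi_j\to\psi$ if $\psi_j=\psi(z^{(j)})$ and $\psi=\psi(z)$ in one such family, with $z^{(j)}\to z$. Then $\lambda(\psi_j)=\lambda(\psi)$. If $\psi$ is elliptic, then $l=0$, and so $\psi_j=\psi$.

\subsection{A-packets}
We use the following properties of the finite sets $\Pi_\psi$.

\begin{enumerate}
\item[(P1)] If $\psi$ is an A-parameter, the members of $\Pi_\psi$ are unitarizable. If $\psi=\psi_1\oplus\psi_0\oplus\tilde\psi_1$ with an A-parameter $\psi_0$, then $\Pi_\psi$ is the set of irreducible subquotients of the representations $\pi_{\psi_1}\rtimes\pi_0$, $\pi_0\in\Pi_{\psi_0}$ \cite[section 1.5 and Proposition 2.4.3]{Art13}.

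\item[(P2)] There is a stable distribution $\Theta_\psi$ whose twisted transfer is the twisted character of $\pi_\psi$. If $\psi$ comes from a parameter $(\psi',\psi'')$ of an endoscopic group $H'\times H''$, then the transfer of $\Theta_{\psi'}\otimes\Theta_{\psi''}$ is a linear combination of characters of members of $\Pi_\psi$ \cite[Theorem 2.2.1]{Art13}.

\item[(P3)] We have $\Theta_\psi=\sum_{\pi\in\Pi_\psi}\pm\operatorname{tr}\pi$. For A-parameters this is multiplicity one (\cite{Moe11a}, \cite{Xu17a}). For other parameters we need it only for $S_n$, where it follows from \cite[Proposition 5.1]{Moe11b}.

\item[(P4)] Let $\pi\hookrightarrow\rho_1\times\dots\times\rho_l\rtimes\sigma$ with $\rho_i,\sigma$ cuspidal, and let $\phi_\sigma$ be the $L$-parameter of $\sigma$. The extended cuspidal support $\exs(\pi)$ is the multiset formed by the $\rho_i$, the $\tilde\rho_i$ and $\supp(\pi_{\phi_\sigma})$. If $\pi\in\Pi_\psi$, then $\exs(\pi)=\supp(\pi_\psi)$ (\cite{Moe09}, \cite{Xu17b}).
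\end{enumerate}

Since $\theta<\frac12$, (P4) shows that for $\pi\in\Pi_\psi$
\begin{equation}\label{half}
\pi\text{ is half-integral}\iff\psi\text{ is an A-parameter}.
\end{equation}
By (P1), for $\pi\in\cA$ we have
\begin{equation}\label{prim}
\pi\text{ is primitive}\iff\text{each A-parameter $\psi$ with $\pi\in\Pi_\psi$ is elliptic}.
\end{equation}

\subsection{Limits}

\begin{lemma}\label{lem-compact}
Let $\psi_j$ be parameters for $H$ such that $\supp(\pi_{\psi_j})$ converges. Then a subsequence of $(\psi_j)$ converges.
\end{lemma}

\begin{proof}
The supports lie in finitely many inertial classes, and each class contains at most two selfcontragredient cuspidal representations. Hence in \eqref{family} there are finitely many possibilities for $\psi_0$, and for the $\xi_i$ up to unitary unramified twist. The real parts of the $z_i$ are bounded, and their imaginary parts matter only modulo a period.
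\end{proof}

\begin{proposition}\label{prop-limit}
Let $\psi_j$ be parameters for $S_n$.
\begin{enumerate}
\item If unitarizable $\pi_j\in\Pi_{\psi_j}$ converge to $\pi$, then a subsequence of $(\psi_j)$ converges to a parameter $\psi$ with $\pi\in\Pi_\psi$. In particular, $\cA_r$ and $\cA_r^+$ are closed.
\item Suppose that $\psi_j$ converges to an A-parameter $\psi$. A closed subset $X$ of the unitary dual which contains all $\Pi_{\psi_j}$ also contains $\Pi_\psi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a family \eqref{family}, put
$$
I(z)=\bigoplus_{\pi_0\in\Pi_{\psi_0}}\nu^{z_1}\pi_{\xi_1}\times\dots\times\nu^{z_l}\pi_{\xi_l}\rtimes\pi_0 .
$$
Its irreducible subquotients are the members of $\Pi_{\psi(z)}$. For a test function $h$, let $R_h(z)$ be the spectral radius of $h^**h$ on $I(z)$. This is continuous in $z$, since it is computed on a finite-dimensional space independent of $z$. It is the maximum of the spectral radii on the irreducible subquotients. On a unitarizable subquotient $\sigma$ the spectral radius is $\|\sigma(h)\|^2$.

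(1) By (P4) and Lemma \ref{lem-compact} we may assume that $\psi_j=\psi(z^{(j)})$ with $z^{(j)}\to z$. Suppose $\pi\notin\Pi_{\psi(z)}$. By the density theorem there is $h$ with $\pi(h)\neq0$ which annihilates all members of $\Pi_{\psi(z)}$. Then $\|\pi_j(h)\|^2\leq R_h(z^{(j)})\to R_h(z)=0$, which contradicts \eqref{weak}.

(2) For $\pi\in\Pi_\psi$ we have $\|\pi(h)\|^2\leq R_h(z)=\lim R_h(z^{(j)})\leq\sup_{\sigma\in X}\|\sigma(h)\|^2$. Now apply \eqref{weak}.
\end{proof}

\subsection{Isolated points}

\begin{proposition}\label{prop-iso}
Let $\cA_r\subseteq X\subseteq\cA_r^+$. Then $\pi\in\cA_r$ is isolated in $X$ if and only if every A-parameter $\psi$ with $\pi\in\Pi_\psi$ and $r(\psi)\leq r$ is elliptic.
\end{proposition}

\begin{proof}
Suppose that the condition holds, and that $\pi_j\in X\setminus\{\pi\}$ converge to $\pi$. Choose $\psi_j$ with $\pi_j\in\Pi_{\psi_j}$ and $r(\psi_j)\leq r$. By Proposition \ref{prop-limit} we may assume that $\psi_j\to\psi$ with $\pi\in\Pi_\psi$. Then $r(\psi)\leq r$, and $\psi$ is an A-parameter by \eqref{half}. So $\psi$ is elliptic and $\psi_j=\psi$. Thus all $\pi_j$ lie in the finite closed set $\Pi_\psi\setminus\{\pi\}$, a contradiction.

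Conversely, let $\pi\in\Pi_\psi$ for a non-elliptic A-parameter $\psi=\psi(z)$ with $r(\psi)\leq r$. Define $\psi_j$ by adding $\sqrt{-1}/j$ to $z_1$. Then $\Pi_{\psi_j}\subseteq\cA_r$, and $\pi\notin\Pi_{\psi_j}$ for large $j$ by (P4). By Proposition \ref{prop-limit}, $\pi$ is in the closure of the union of these packets.
\end{proof}

\section{On stable distributions supported by an A-packet}\label{sec-st}

This section is needed only for the definite forms of $\Sp(2n)$. We compare the exponents in a packet with those in its Aubert dual. A comparison of this kind is used in \cite{HLLZ} to show that one A-packet cannot contain another.

\subsection{An inequality for general linear groups}
For $\pi=L(\Delta_1,\dots,\Delta_l)$ put
$$
\be(\pi)=\sum_i\deg(\Delta_i)\,e(\Delta_i)^2,\qquad \bc(\pi)=\sum_{\rho\in\supp(\pi)}\deg(\rho)\,e(\rho)^2 .
$$
The exponents of a unitarizable $u_\rho(a,b)$ are the sums $x+y$, where $x$ and $y$ run over two sets symmetric about $0$. Hence for each A-parameter $\psi$
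\begin{equation}\label{pyth}
\be(\pi_\psi)+\be(\pi_\psi^t)=\bc(\pi_\psi).
\end{equation}
The next proof is an elementary form of the optimality argument of \cite{Kem}.

\begin{lemma}\label{lem-ineq}
For each irreducible $\pi$ we have $\be(\pi)+\be(\pi^t)\geq\bc(\pi)$.
\end{lemma}

\begin{proof}
We may assume that $\pi$ is supported in one line $\nu^\Z\rho$, and we divide all terms by $\deg\rho$. Let $V=\oplus V_i$, where $V_i$ has a basis indexed by $\Delta_i$, and grade $V$ by exponents. Let $X$ be the operator of degree $1$ which shifts each of these bases. By \cite{MW86}, the segments of $\pi^t$ are the Jordan strings of a generic operator $Y$ of degree $-1$ commuting with $X$.

A non-zero map of degree $-1$ from a string $[x,y]$ to a string $[x',y']$ can commute with $X$ only if $x'\leq x-1$ and $y'\leq y-1$. Therefore the filtration $\mathcal F_a=\oplus_{e(\Delta_i)\leq a}V_i$ satisfies $Y\mathcal F_a\subseteq\mathcal F_{a-1}$.

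Let $\operatorname{gr}_j$, $j\in\frac12\Z$, be the graded pieces of the monodromy filtration of $Y$, indexed so that $Y^{2j}:\operatorname{gr}_j\to\operatorname{gr}_{-j}$ is bijective for $j\geq0$. Summing over the strings of $Y$ gives
$$
d:=\sum_jj^2\dim\operatorname{gr}_j=\bc(\pi)-\be(\pi^t).
$$
Let $a_{j,1}\leq a_{j,2}\leq\cdots$ be the jumps, with multiplicities, of the filtration induced by $\mathcal F$ on $\operatorname{gr}_j$. Together they are the jumps of $\mathcal F$ on $V$, so $\sum a_{j,i}^2=\be(\pi)$. The bijection $Y^{2j}$ gives $a_{j,i}-a_{-j,i}\geq2j$ for $j>0$. Thus
$$
d\leq\sum_{j,i}j\,a_{j,i}\leq d^{1/2}\,\be(\pi)^{1/2},
$$
and $d\leq\be(\pi)$.
\end{proof}

\subsection{Stable combinations}
For an $L$-parameter $\phi$ of $H$, let $M_\phi$ be the sum of the characters of the standard modules with parameter $\phi$. The $M_\phi$ form a basis of the stable virtual characters (\cite{Art96}, \cite{Moe14}). The twisted transfer $T$ sends $M_\phi$ to the twisted character of the standard module of the general linear group with parameter $\phi$ \cite{Art13}. In particular $T$ is injective.

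The Aubert involution preserves stability. One gets $T(D^t)$ from $T(D)$ by replacing the twisted character of each irreducible $\pi$ with plus or minus that of $\pi^t$ (\cite[section 6 and Appendix A]{Xu17a}, see also \cite{AGIKMS}). So for an A-parameter we have $\Theta_\psi^t=\pm\Theta_{\psi^t}$, and $\Pi_\psi^t=\Pi_{\psi^t}$ by (P3).

\begin{proposition}\label{prop-stable}
Let $\psi$ be an A-parameter for $H$. A stable linear combination $D$ of characters of members of $\Pi_\psi$ is a multiple of $\Theta_\psi$.
\end{proposition}

\begin{proof}
Regard $\be$ as a function of the $L$-parameter. Among the $L$-parameters of the irreducible constituents of a virtual character, call \emph{leading} those with the largest value of $\be$. In a standard module, all constituents other than the Langlands quotient have strictly smaller $\be$ \cite[XI.2.13]{BW}. Expanding in the $M_\phi$, we see that a stable virtual character and its twisted transfer have the same leading parameters.

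Apply this to $\Theta_\psi$. By (P3), each member of $\Pi_\psi$ either has the $L$-parameter $\phi_\psi$ of $\pi_\psi$, or has $\be<\be(\pi_\psi)$. Now apply it to $D$. We get that each $\pi\neq\pi_\psi$ occurring in $T(D)$ satisfies $\be(\pi)<\be(\pi_\psi)$. The same argument for $D^t$ and $\psi^t$ gives $\be(\pi^t)<\be(\pi_\psi^t)$.

By (P4), all standard modules in the expansion of $D$ have extended cuspidal support $\supp(\pi_\psi)$. Hence $\bc(\pi)=\bc(\pi_\psi)$. Together with \eqref{pyth}, this contradicts Lemma \ref{lem-ineq}. So only $\pi_\psi$ can occur in $T(D)$, and the claim follows from the injectivity of $T$.
\end{proof}

\begin{remark}\label{rem-ex}
Let the A-parameter $\psi$ be trivial on the first $\SL(2,\C)$, and let $\pi$ have $L$-parameter $\phi_\psi$. If $\pi\in\Pi_{\psi'}$, the proof gives $\be(\pi_{\psi'})\geq\be(\pi_\psi)=\bc(\pi_{\psi'})$. By \eqref{pyth}, $\psi'$ is also trivial on the first $\SL(2,\C)$, and then $\psi'=\psi$ by (P4). Therefore $\pi\in\cA_r$ if and only if $r\geq r(\psi)$.
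\end{remark}

\section{Case of real places}\label{sec-real}

Here parameters are representations of $W_\R\times\SL(2,\C)$, and $\lambda$ is the partition attached to a homomorphism of $\SL(2,\C)$ into the dual group of $S_n$. For $t\geq1$, let $\delta_t$ be the irreducible representation of $W_\R$ with infinitesimal character $(\frac t2,-\frac t2)$. It is orthogonal for even $t$ and symplectic for odd $t$. We call a representation of $W_\R$ \emph{regular} if it is a sum of distinct $\delta_t$ and at most one character of order $\leq2$.

\subsection{Compact forms}

\begin{lemma}\label{lem-cpt}
Let $r(\lambda)=0$. There is an A-parameter $\psi=\oplus_b\,\phi_b\otimes E_b$ with $\lambda(\psi)=\lambda$ and all $\phi_b$ regular, such that the transfer of $\Theta_\psi$ to the compact form is a non-zero multiple of the trivial character.
\end{lemma}

\begin{proof}
Write $\lambda=(b_0,c_1,c_1,\dots,c_l,c_l)$ with $b_0\geq0$. Cut the sequence $\frac{b_0+1}2,\frac{b_0+3}2,\dots,\frac{N-1}2$ into intervals of lengths $c_1,\dots,c_l$, with midpoints $\frac{t_1}2,\dots,\frac{t_l}2$. Put
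$$
\psi=\chi\otimes E_{b_0}\oplus\bigoplus_j\delta_{t_j}\otimes E_{c_j},
$$
where $\chi^2=1$ and $\det\psi=1$. This parameter has the infinitesimal character of the trivial representation. By \cite{AMR}, $\Theta_\psi$ is the stable character of Adams and Johnson \cite{AJ}. Its expansion in stable standard characters contains the discrete series term with coefficient $\pm1$. This is the only term with non-zero transfer to the compact form.
\end{proof}

\subsection{The groups $\SO(p,q)$}
Let $p+q=2n+1$. For an A-parameter $\psi$, denote by $\Pi_\psi(p,q)$ the packet of \cite{ABV} for $\SO(p,q)$, and by $\psi_{\mathrm{un}}$ the part of $\psi$ on which $\C^\times\subset W_\R$ acts trivially. Let $d(\mu)$ be the nilpotent orbit dual to a symplectic partition $\mu$ \cite{BV}. We use the following results.

\begin{enumerate}
\item[(R1)] If $\psi=\psi'\oplus\psi''$ with symplectic summands, the transfer of $\Theta_{\psi'}\otimes\Theta_{\psi''}$ to $\SO(p,q)$ is a combination of members of $\Pi_\psi(p,q)$. In the transfer of $\Theta_\psi$, each member has a non-zero coefficient (\cite{ABV}, \cite{AAM}, \cite[Theorem 3.4]{ArM}).

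\item[(R2)] Members of $\Pi_\psi(p,q)$ arise by cohomological and parabolic induction from unipotent packets of the Levi subgroups dual to the centralizer of $\psi(\C^\times)$ \cite{AIMV}. So if $\Pi_\psi(p,q)\neq\emptyset$, then some $\SO(p_0,q_0)$ with $p_0\leq p$, $q_0\leq q$ has a special unipotent representation attached to $\lambda(\psi_{\mathrm{un}})$ \cite[Corollary 27.13]{ABV}.

\item[(R3)] Let $\SO(p_0,q_0)$ have a special unipotent representation attached to a partition $\mu$ with even parts. Suppose that $p-p_0$ and $q-q_0$ are even and non-negative, with sum $2(c_1+\dots+c_l)$. Take $t_1\gg\dots\gg t_l\gg0$ with $t_j\equiv c_j \pmod 2$. Then $\Pi_\psi(p,q)\neq\emptyset$ for $\psi=\psi_{\mathrm{un}}\oplus\bigoplus_j\delta_{t_j}\otimes E_{c_j}$ and some $\psi_{\mathrm{un}}$ with $\lambda(\psi_{\mathrm{un}})=\mu$. A member is obtained by cohomological induction in the good range (\cite[Corollary 27.13]{ABV}, \cite{MR}).

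\item[(R4)] If $\SO(p_0,q_0)$ has a special unipotent representation attached to $\mu$, then $d(\mu)$ meets $\mathfrak{so}(p_0,q_0)$. The converse holds if $\mu$ has distinct even parts. Indeed, these representations are then parameterized by admissible orbit data \cite[Theorem 5.3]{BMSZ}, and special orbits are admissible \cite{Oht}.
\end{enumerate}

\begin{proposition}\label{prop-real}\
\begin{enumerate}
\item Let $\psi=\psi'\oplus\psi''$ be a sum of symplectic parameters, not necessarily bounded, with $r(\psi)>\min(p,q)$. Then the transfer of $\Theta_{\psi'}\otimes\Theta_{\psi''}$ to $\SO(p,q)$ is zero.
\item Let $r(\lambda)\leq\min(p,q)$. There is an A-parameter $\psi=\oplus_b\,\phi_b\otimes E_b$ with $\lambda(\psi)=\lambda$ and all $\phi_b$ regular, such that the transfer of $\Theta_\psi$ to $\SO(p,q)$ is non-zero.
\end{enumerate}
\end{proposition}

\begin{proof}
For an orthogonal nilpotent orbit $\mathcal O$ with Jordan blocks $n_i$, put $s(\mathcal O)=\sum\lfloor n_i/2\rfloor$. This is the total length of the even-numbered columns of its diagram. By the classification through signed Young diagrams, $\mathcal O$ meets $\mathfrak{so}(p_0,q_0)$ if and only if $s(\mathcal O)\leq\min(p_0,q_0)$.

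Let $\mu_0=(b_1>\dots>b_m)$ consist of the parts of $\lambda$ of odd multiplicity; they are even. The columns of $d(\mu_0)$ are $b_1+1,\ b_2-1,\ b_3+1,\dots$, followed by a column of length $1$ if $m$ is even. Hence
$$
s(d(\mu_0))=r(\lambda).
$$
Adding a pair $(c,c)$ to $\mu$ replaces $d(\mu)$ by an induced orbit: one adds $2$ to the first $c$ rows, and then moves at most one box. This does not decrease $s$. So $s(d(\mu))\geq r(\lambda)$ whenever $\mu$ and $\lambda$ have the same parts of odd multiplicity.

(1) The transfer is analytic in the exponents $z_i$ of $\psi'$ and $\psi''$, so we may assume that both are bounded. Non-trivial characters of $\C^\times$ occur in $\psi$ in mutually inverse pairs. Hence $\lambda(\psi_{\mathrm{un}})$ and $\lambda(\psi)$ have the same parts of odd multiplicity. By (R2) and (R4) the packet $\Pi_\psi(p,q)$ is empty, and (R1) gives the claim.

(2) Put $2n_0=\sum b_i$. Starting from $(p,q)$, subtract $2$ from the larger entry until the sum is $2n_0+1$. The resulting pair satisfies $\min(p_0,q_0)=\min(p,q,n_0)\geq r(\lambda)$. By (R4), $\SO(p_0,q_0)$ has a special unipotent representation attached to $\mu_0$. Write $\lambda=\mu_0\cup(c_1,c_1,\dots,c_l,c_l)$, and apply (R3) and (R1). The $\phi_b$ are regular because the $b_i$ are distinct and the $t_j$ are distinct.
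\end{proof}

\section{On local components of automorphic representations}\label{sec-up}

From now on $\bG$ is as in Theorem \ref{thm-main}.

\subsection{Global parameters}
A global parameter is a self-dual formal sum $\Psi=\boxplus_i\,\tau_i[b_i]$, where the $\tau_i$ are unitary cuspidal automorphic representations of general linear groups. It is determined by almost all of its localizations $\Psi_u$. At every place the exponents of $\Psi_u$ lie in $[-\theta,\theta]$ (\cite{LRS}, \cite{MS}). The partition $\lambda(\Psi_u)$ does not depend on $u$, and we write $r(\Psi)=r(\Psi_u)$. We call $\Psi$ elliptic for a quasi-split group $\bH$ if its summands are distinct and self-dual of the type of the dual group, and its determinant is the one prescribed by $\bH$.

\begin{enumerate}
\item[(G1)] Let $\bH$ be quasi-split. Each irreducible $\sigma$ in the discrete spectrum has an elliptic parameter $\Psi$, and $\sigma_u\in\Pi_{\Psi_u}$ for all $u$ \cite[Theorem 1.5.2]{Art13}.

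\item[(G2)] Let $\bH$ be quasi-split or as in Theorem \ref{thm-main}, with quasi-split inner form $\bH^*$. The discrete part of the trace formula is a sum of terms $I^{\bH}_\Psi$. The representations in $I^{\bH}_\Psi$ have the infinitesimal characters of $\Psi$, and almost everywhere its Satake parameters. The term $I^{\bH}_\Psi$ is the trace on the corresponding part of the discrete spectrum, plus a combination of constituents of representations induced from the discrete spectra of proper Levi subgroups. There are stable distributions $S_\Psi$ such that
\begin{equation}\label{stab}
I^{\bH}_\Psi(f)=S^{\bH^*}_\Psi(f^*)+\sum_{\bH'\times\bH''}\iota(\bH,\bH'\times\bH'')\sum_{(\Psi',\Psi'')\mapsto\Psi}(S^{\bH'}_{\Psi'}\otimes S^{\bH''}_{\Psi''})(f').
\end{equation}
Here the first sum is over proper elliptic endoscopic groups, and $f^*$, $f'$ are transfers of $f$ (\cite[sections 3.1--3.4]{Art13}; for inner forms see also \cite{Shi}).

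\item[(G3)] Let $\bH$ be split symplectic or split odd orthogonal. Then $S^{\bH}_\Psi=c_\Psi\prod_u\Theta_{\Psi_u}$. The constant $c_\Psi$ is zero if $\Psi$ is not a parameter for $\bH$, and non-zero if $\Psi$ is elliptic \cite[Theorem 4.1.2]{Art13}.
\end{enumerate}

We put $\Theta_{\Psi_v}=0$ and $\Pi_{\Psi_v}=\emptyset$ if $\Psi_v$ is not a parameter for the group in question.

Consider a representation unitarily induced from the discrete spectrum of a Levi subgroup $\prod\GL(m_i)\times\bH_0$. By \cite{MW89}, its parameter has the form
\begin{equation}\label{levi}
\Psi=\Psi_0\boxplus\big(\boxplus_i(\tau_i[b_i]\boxplus\tilde\tau_i[b_i])\big),
\end{equation}
where $\Psi_0$ is the parameter of the factor $\sigma_0$ on $\bH_0$. Clearly $r(\Psi)=r(\Psi_0)$. If $\sigma_{0,v}\in\Pi_{\Psi_{0,v}}$, then all constituents at $v$ lie in $\Pi_{\Psi_v}$, by (P1).

\subsection{Even orthogonal groups}
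The point of the next lemma is that $f^v$ need not be symmetric.

\begin{lemma}\label{lem-even}
Let $\bH$ be a quasi-split even special orthogonal group, and suppose that $\Psi_v$ is bounded on $W_F$. There is a linear form $\ell$ such that
$$
S^{\bH}_\Psi(f_vf^v)=\Theta_{\Psi_v}(f_v)\,\ell(f^v)
$$
for all symmetric $f_v$ and all $f^v$.
\end{lemma}

\begin{proof}
We use induction on the rank. Fix $f^v$, and regard the terms of \eqref{stab} as distributions in $f_v$. By (G1) and the remark after \eqref{levi}, $I^{\bH}_\Psi$ is a combination of members of $\Pi_{\Psi_v}$.

The groups $\bH'$, $\bH''$ are smaller even orthogonal groups, and the transfer of $f_v$ can be taken symmetric on each factor \cite[section 2.1]{Art13}. By induction, each proper endoscopic term is a multiple of the transfer of $\Theta_{\Psi'_v}\otimes\Theta_{\Psi''_v}$. By (P2) it is a combination of members of $\Pi_{\Psi_v}$. Hence the same is true of the stable distribution $f_v\mapsto S^{\bH}_\Psi(f_vf^v)$. Now apply Proposition \ref{prop-stable}.
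\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop-upper}
Let $\sigma$ be an irreducible constituent of a representation unitarily induced from the discrete spectrum of a Levi subgroup of $\bG$, possibly $\bG$ itself. Let $\Psi$ be its parameter. Then $\sigma_v\in\Pi_{\Psi_v}$ and $r(\Psi)\leq r(\bG)$. If $\bG$ is totally definite, then $\Psi_v$ is an A-parameter.
\end{proposition}

\begin{proof}
For split $\bG$ this follows from (G1) and \eqref{levi}.

\subsubsection{Case of $\SO(V)$}
We use induction on $n$. A proper Levi subgroup has the form $\prod\GL(m_i)\times\SO(V_0)$, with $r(\SO(V_0))\leq r(\bG)$. So the first two claims hold for properly induced representations.

All endoscopic groups are products of split odd orthogonal groups. By (G3), every term on the right of \eqref{stab} is a multiple of the product over $u$ of the transfers of $\Theta_{\Psi'_u}\otimes\Theta_{\Psi''_u}$, where $\Psi''$ may be zero. By (P2), the $v$-components occurring in $I^{\bG}_\Psi$ lie in $\Pi_{\Psi_v}$. If $r(\Psi)>r(\bG)$, then $I^{\bG}_\Psi=0$, by Proposition \ref{prop-real} (1) at a real place of least rank. Now subtract the terms coming from proper Levi subgroups, which are absent if $r(\Psi)>r(\bG)$. Linear independence of characters gives the first two claims for the discrete spectrum.

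\subsubsection{Parameters of totally definite groups}
Here $k$ is totally real and $\bG$ has no proper Levi subgroup. At each real place $u$, the infinitesimal character of $\Psi_u$ is that of a finite-dimensional representation. It consists of $N$ distinct elements of $\frac{N-1}2+\Z$.

Since $\tilde\tau_i$ is the complex conjugate of $\tau_i$, these two have the same infinitesimal character. So each $\tau_i$ is self-dual. If $\tau_i$ has odd degree, its infinitesimal character contains $0$, and $\tau_i[b_i]$ contributes the string $-\frac{b_i-1}2,\dots,\frac{b_i-1}2$. Two such strings would overlap. Hence at most one $\tau_i$ has odd degree, and $r(\Psi)=0$.

Further, $\tau_i$ or $\tau_i\otimes|\det|^{1/2}$ is regular algebraic and essentially self-dual. So $\tau_{i,v}$ is tempered, by \cite{Car} (see \cite[Theorem 2.1.1]{BLGGT} for totally real fields). Thus $\Psi_v$ is bounded on $W_F$.

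\subsubsection{Case of totally definite forms of $\Sp(2n)$}
Now $I^{\bG}_\Psi$ is the trace on the discrete spectrum. The endoscopic groups are of the form $\Sp(2a)\times\SO(2b)$. Since $\bG$ splits at $v$, the transfer of $f_v$ can be taken symmetric on the second factor \cite[section 2.1]{Art13}. By (G3) and Lemma \ref{lem-even}, each term of \eqref{stab} is, as a distribution in $f_v$, a multiple of the transfer of $\Theta_{\Psi'_v}\otimes\Theta_{\Psi''_v}$. Therefore $\sigma_v\in\Pi_{\Psi_v}$ by (P2).
\end{proof}

\section{Construction of automorphic representations}\label{sec-low}

\subsection{Tempered parameters}

\begin{lemma}\label{lem-glob}
Let $\Sigma$ be a finite set of non-complex places. For $u\in\Sigma$, let $\phi_u$ be tempered $L$-parameters of dimension $m\leq N$, all orthogonal or all symplectic. Let $\eta$ be a Hecke character with $\eta^2=1$ and $\eta_u=\det\phi_u$, trivial in the symplectic case. Suppose that $\phi_u$ is regular for real $u$, and that for some finite $w\in\Sigma$ the parameter $\phi_w$ is elliptic and trivial on $\SL(2,\C)$.

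Then there are elliptic global parameters $\Phi_j=\boxplus_i\,\tau_{j,i}[1]$ of the same type and of determinant $\eta$, such that $\Phi_{j,u}\to\phi_u$ for finite $u\in\Sigma$ and $\Phi_{j,u}=\phi_u$ for real $u\in\Sigma$.
\end{lemma}

\begin{proof}
If $m$ is odd, we twist by $\eta$ and assume $\eta=1$. Let $\bH$ be the quasi-split group over $k$ determined by $m$, $\eta$ and the type. Choose $\pi_u\in\Pi_{\phi_u}$ and put $\pi_\Sigma=\otimes_{u\in\Sigma}\pi_u$. The representation $\pi_w$ is cuspidal \cite{Xu17b}, and $\bH(k_w)$ has compact center.

For each compact $C\subset\bH(k_\Sigma)$ there is a neighborhood $U$ of $1$ in $\bH(\A^\Sigma)$ such that $C\times U$ injects into $\bH(k)\backslash\bH(\A)$. So the regular representation of $\bH(k_\Sigma)$ is weakly contained in $L^2(\bH(k)\backslash\bH(\A))$, and hence so is the tempered representation $\pi_\Sigma$. Since $\pi_w$ is isolated, $\pi_\Sigma$ is weakly contained in the $\pi_w$-isotypic subspace, which lies in the cuspidal spectrum. We get cuspidal automorphic representations $\sigma_j$ with $\sigma_{j,w}=\pi_w$ and $\sigma_{j,u}\to\pi_u$ for $u\in\Sigma$.

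Let $\Phi_j$ be their parameters, given by (G1). By (P4), all exponents in $\supp(\pi_{\Phi_{j,w}})$ are zero. Hence $\Phi_j$ has no summand $\tau[b]$ with $b>1$.

Let $u\in\Sigma$ be finite. By (P4) and Lemma \ref{lem-compact}, after passing to a subsequence we have $\Phi_{j,u}\to\phi'$ with $\supp(\pi_{\phi'})=\supp(\pi_{\phi_u})$. Since $\theta<\frac12$, the parameter $\phi'$ is tempered. A tempered parameter is determined by its support, so $\phi'=\phi_u$.

Let $u\in\Sigma$ be real. The summands of $\Phi_{j,u}$ have the form $|\cdot|^z\delta_t$ or $|\cdot|^z\chi$, with $\chi^2=1$ and $|\operatorname{Re}z|\leq\theta$. The infinitesimal character of $\Phi_{j,u}$ converges to that of $\phi_u$, which is half-integral. So all $z$ tend to $0$. For large $j$, the numbers $t$ are therefore those of $\phi_u$, each occurring once, and there is at most one character. Self-duality now forces $z=0$, and the determinant fixes $\chi$.
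\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop-lower}
Let $\psi$ be an A-parameter for $S_n$ with $r(\psi)\leq r(\bG)$. There are parameters $\psi_j\to\psi$ such that each member of each $\Pi_{\psi_j}$ is the $v$-component of a representation in the discrete spectrum of $\bG$. If $\bG$ is totally definite, this representation can be taken trivial at all archimedean places.
\end{proposition}

\begin{proof}
Put $\lambda=\lambda(\psi)$, and let $m_b$ be the multiplicity of $b$ in $\lambda$. Let $\Sigma_\infty$ be the set of real places where $\bG$ is not split. Let $\Sigma_f$ be a non-empty finite set of finite places different from $v$, containing all those where $\bG$ is not split. Put $\Sigma=\{v\}\cup\Sigma_f\cup\Sigma_\infty$.

\subsubsection{Local parameters}
For each $u\in\Sigma$ we choose an A-parameter $\psi_u=\oplus_b\,\phi_{b,u}\otimes E_b$ with $\lambda(\psi_u)=\lambda$. At $v$ we take $\psi$. At $u\in\Sigma_\infty$ we use Lemma \ref{lem-cpt} if $\bG(k_u)$ is compact, and Proposition \ref{prop-real} (2) otherwise.

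Let $u\in\Sigma_f$. The Weil group has infinitely many irreducible two-dimensional representations of each type, induced from quadratic extensions. Let $\phi_{b,u}$ be a sum of $\lfloor m_b/2\rfloor$ distinct ones of the required type, together with a character of order $\leq2$ if $m_b$ is odd. In the symplectic case some odd $b$ has odd $m_b$, and we choose its character so that $\det\psi_u=1$.

For such $u$, the parameter $\psi_u^t$ is that of a discrete series packet. On regular elliptic elements the Aubert involution changes a virtual character only by a sign. So $\Theta_{\psi_u}=\pm\Theta_{\psi_u^t}$ there. By the orthogonality relations, $\Theta_{\psi_u}$ is non-zero at some strongly regular elliptic element.

\subsubsection{Global parameters}
By weak approximation there are Hecke characters $\eta_b$ with $\eta_b^2=1$ and $\eta_{b,u}=\det\phi_{b,u}$ for $u\in\Sigma$. We take $\eta_b=1$ when the $\phi_{b,u}$ are symplectic. For forms of $\Sp(2n)$ we arrange $\prod_b\eta_b^b=1$ by defining one $\eta_b$, with $b$ odd, in terms of the others. This is allowed since all $\det\psi_u$ are trivial.

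Apply Lemma \ref{lem-glob} for each part $b$ of $\lambda$, to get $\Phi_{b,j}$. Then $\Psi_j=\boxplus_b\,\Phi_{b,j}[b]$ is elliptic for $\bG^*$, and
$$
\psi_j:=\Psi_{j,v}\to\psi,\qquad\Psi_{j,u}=\psi_u\quad(u\in\Sigma_f\cup\Sigma_\infty).
$$
For $u\in\Sigma_f$ we have equality because the $\phi_{b,u}$ are elliptic. Fix $j$ and write $\Psi=\Psi_j$.

\subsubsection{Test functions}
For each $u\neq v$ we choose $f_u$ with $\Theta_{\Psi_u}(f_u^*)\neq0$. Outside $\Sigma$ this is possible because $\bG$ is split and $\Theta_{\Psi_u}\neq0$; almost everywhere we take the unit of the spherical Hecke algebra. At $u\in\Sigma_\infty$ it is possible by the choice of $\psi_u$, and we take $f_u=1$ if $\bG(k_u)$ is compact.

Let $u\in\Sigma_f$. Elliptic tori transfer to all inner forms. So there is a strongly regular $\gamma$ in an elliptic maximal torus $\mathbf T$ of $\bG_{k_u}$ at whose stable class $\Theta_{\psi_u}$ is non-zero. Choose $f_u$ with orbital integral $1$ at the stable conjugates of a small compact open neighborhood of $\gamma$ in $\mathbf T(k_u)$, and $0$ elsewhere. The Weyl integration formula gives $\Theta_{\psi_u}(f_u^*)\neq0$.

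The element $s$ of a proper endoscopic datum is not central. Since $\mathbf T$ is elliptic, $s$ defines a non-trivial character $\kappa$ of the group parameterizing conjugacy classes in a stable class. The orbital integrals of $f_u$ are constant on stable classes, so its $\kappa$-orbital integrals vanish. Thus $f_u$ has transfer $0$ to every proper endoscopic group.

\subsubsection{Conclusion}
Since $\Sigma_f\neq\emptyset$, formula \eqref{stab} and (G3) give
$$
I^{\bG}_\Psi(f_vf^v)=c\,\Theta_{\psi_j}(f_v)\quad\text{for all }f_v,\qquad\text{with }c\neq0 .
$$
An elliptic parameter is not of the form \eqref{levi} for a proper Levi subgroup. So the left side is a trace on the discrete spectrum. By (P3) and linear independence of characters, each member of $\Pi_{\psi_j}$ equals $\sigma_v$ for some $\sigma$ in the discrete spectrum with $\operatorname{tr}\sigma^v(f^v)\neq0$. If $\bG$ is totally definite, our choice of $f_u$ forces $\sigma$ to be trivial at infinity.
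\end{proof}

\section{On automorphic duals and lattices}

\subsection{Proof of Theorem \ref{thm-main}}
By the Langlands spectral decomposition, $\aut$ lies in the closure of the set of all $\sigma_v$ from Proposition \ref{prop-upper}. These lie in $\cA_r^+$. They lie in $\cA_r$ if $\bG$ is totally definite or if the Ramanujan conjecture holds at $v$. Both sets are closed by Proposition \ref{prop-limit} (1). In the other direction, Propositions \ref{prop-lower} and \ref{prop-limit} (2) give $\cA_r\subseteq\aut$. Together with \eqref{half}, this proves (1) and (2).

Claim (3) is Proposition \ref{prop-iso} for $X=\aut$. If $\psi$ is elliptic, then $\psi_j=\psi$ in Proposition \ref{prop-lower}, which gives (4). \qed

\subsection{Proof of Theorem \ref{thm-split}}
Here $r(\bG)=n$ and $\cA_n=\cA$. So (1), (2) and the ``if'' part of (3) follow from Theorem \ref{thm-main} and \eqref{prim}.

Suppose that $\aut=\cA$ for all $n$, and let $\tau$ be a unitary cuspidal automorphic representation of $\GL(m)$. The constituents of $\tau_v\rtimes1$ are weakly contained in the continuous spectrum of the split group of rank $m$, so they are half-integral. Now $\tau_v$ is a product of square integrable representations twisted by exponents in $[-\theta,\theta]$. These exponents must then vanish, and $\tau_v$ is tempered. \qed

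\subsection{Proof of Theorem \ref{thm-lattice}}
Since $n\geq2$, the lattice $\Gamma$ is arithmetic \cite[chapter IX]{Mar}. So there are $k$, $v$ and a totally definite form $\bG$ of $\Sp(2n)$ with $\bG(k_v)=S_n$, such that $\Gamma$ is commensurable with the groups $\Gamma_K=\bG(k)\cap K$. Here $K$ runs over the compact open subgroups of $\bG(\A_f^v)$.

For anisotropic groups of type $C_n$, $n\geq2$, the congruence kernel is central (Kneser, Rapinchuk, Tomanov). It is trivial, because $\bG$ is isotropic at the finite place $v$; see \cite{PR} for both facts. Hence each subgroup of finite index in $\Gamma$ contains $\Gamma_K$ for all small $K$. By strong approximation,
$$
L^2(\Gamma_K\backslash S_n)=L^2(\bG(k)\backslash\bG(\A))^{\bG(k_\infty)K}.
$$

Thus $L^2(\Gamma\backslash S_n)$ embeds into $L^2(\bG(k)\backslash\bG(\A))$, and its constituents lie in $\cA_0$ by Theorem \ref{thm-main}. This holds for every lattice, and $\cA_0$ is closed. So (a) implies (c).

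Let $r(\psi)=0$. By the last claim of Proposition \ref{prop-lower}, each member of $\Pi_{\psi_j}$ occurs in $L^2(\Gamma_K\backslash S_n)$ for all small $K$. Proposition \ref{prop-limit} (2) now shows that (c) implies (b). Clearly (b) implies (a). \qed

\subsection{A local description of the isolated points}
With the main theorem of \cite{AM}, we can remove A-packets from the statement.

\begin{corollary}
Let $\bG$ be split, and let $\pi$ be an irreducible representation of $S_n$ of good parity, for example one of critical type. Then $\pi\in\aut$ if and only if $\pi$ is unitarizable. In that case, $\pi$ is isolated in $\aut$ if and only if it does not embed into a representation induced from an irreducible unitarizable representation of a proper Levi subgroup.
\end{corollary}

\begin{proof}
By \cite{AM}, $\pi$ is unitarizable if and only if $\pi\in\cA$. This gives the first claim. Suppose that $\pi\hookrightarrow\tau\rtimes\pi_0$ with $\tau$ and $\pi_0$ irreducible and unitarizable. Good parity is a condition on each element of the extended cuspidal support. So $\pi_0$ has good parity, and it is of Arthur type by \cite{AM}. Further, $\tau$ is half-integral, so it is a product of unitarizable Speh representations by \cite{Tad86}. Therefore the condition in the corollary is equivalent to primitivity, and Theorem \ref{thm-split} applies.
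\end{proof}

\begin{remark}
The support of a unitarizable Speh representation contains the exponent $0$, or both exponents $\pm\frac12$. So a representation of Arthur type is primitive if, among the absolute values of its cuspidal exponents, $0$ does not occur and $\frac12$ occurs at most once. This covers all the representations
$$
\pi_{m,n}=L([\nu^{\alpha-1}\rho],\dots,[\nu^{\alpha+m}\rho];\delta([\nu^\alpha\rho,\nu^{\alpha+n}\rho];\sigma))
$$
of \cite{Tad22}, where $\alpha\geq\frac32$ is the reducibility exponent of the cuspidal pair $\rho,\sigma$. It also covers the complementary series $\nu^x\rho\rtimes\sigma$ with $x>0$ and $\alpha-x\in\Z_{>0}$, from the appendix there. All of them are isolated in the automorphic dual of the split group over every $k$ with $k_v=F$.
\end{remark}

\begin{thebibliography}{AGIKMS}

\bibitem[AAM]{AAM} J. Adams, N. Arancibia Robert and P. Mezo, \emph{Equivalent definitions of Arthur packets for real classical groups}, arXiv:2108.05788.

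\bibitem[ABV]{ABV} J. Adams, D. Barbasch and D. Vogan, \emph{The Langlands classification and irreducible characters for real reductive groups}, Progr. Math. 104, 1992.

\bibitem[AIMV]{AIMV} J. Adams, A. Ionov, L. Mason-Brown and D. Vogan, \emph{The unitarity of Arthur packets for real reductive groups}, arXiv:2606.01609.

\bibitem[AJ]{AJ} J. Adams and J. Johnson, \emph{Endoscopic groups and packets of non-tempered representations}, Compositio Math. 64 (1987).

\bibitem[AMR]{AMR} N. Arancibia, C. M\oe glin and D. Renard, \emph{Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse 27 (2018).

\bibitem[ArM]{ArM} N. Arancibia Robert and P. Mezo, \emph{Arthur packets for pure real forms of symplectic and special orthogonal groups}, arXiv:2403.16748.

\bibitem[Art96]{Art96} J. Arthur, \emph{On local character relations}, Selecta Math. 2 (1996).

\bibitem[Art13]{Art13} J. Arthur, \emph{The endoscopic classification of representations}, AMS Colloq. Publ. 61, 2013.

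\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered A-parameters of classical groups}, arXiv:2410.13504.

\bibitem[AM]{AM} H. Atobe and A. M\'inguez, \emph{Unitary dual of $p$-adic split $\SO_{2n+1}$ and $\Sp_{2n}$: the good parity case (and slightly beyond)}, arXiv:2505.09991.

\bibitem[BMSZ]{BMSZ} D. Barbasch, J.-J. Ma, B. Sun and C.-B. Zhu, \emph{Special unipotent representations of real classical groups: construction and unitarity}, arXiv:1712.05552.

\bibitem[BV]{BV} D. Barbasch and D. Vogan, \emph{Unipotent representations of complex semisimple groups}, Ann. of Math. 121 (1985).

\bibitem[BLGGT]{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. 179 (2014).

\bibitem[BC]{BC} N. Bergeron and L. Clozel, \emph{Quelques cons\'equences des travaux d'Arthur pour la topologie des vari\'et\'es hyperboliques}, Invent. Math. 192 (2013).

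\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., AMS, 2000.

\bibitem[BLS]{BLS} M. Burger, J.-S. Li and P. Sarnak, \emph{Ramanujan duals and automorphic spectrum}, Bull. Amer. Math. Soc. 26 (1992).

\bibitem[Car]{Car} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. 161 (2012).

\bibitem[Clo86]{Clo86} L. Clozel, \emph{On limit multiplicities of discrete series representations in spaces of automorphic forms}, Invent. Math. 83 (1986).

\bibitem[Clo03]{Clo03} L. Clozel, \emph{D\'emonstration de la conjecture $\tau$}, Invent. Math. 151 (2003).

\bibitem[Clo07]{Clo07} L. Clozel, \emph{Spectral theory of automorphic forms}, IAS/Park City Math. Ser. 12, 2007.

\bibitem[HD]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

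\bibitem[HJLLZ]{HJLLZ} A. Hazeltine, D. Jiang, B. Liu, C.-H. Lo and Q. Zhang, \emph{On the complementary Arthur representations and unitary dual for $p$-adic classical groups}, arXiv:2505.11381.

\bibitem[HLLZ]{HLLZ} A. Hazeltine, B. Liu, C.-H. Lo and Q. Zhang, \emph{The closure ordering conjecture on local Arthur packets of classical groups}, J. Reine Angew. Math. (2025).

\bibitem[Kem]{Kem} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[Lab]{Lab} J.-P. Labesse, \emph{Cohomologie, stabilisation et changement de base}, Ast\'erisque 257, 1999.

\bibitem[LRS]{LRS} W. Luo, Z. Rudnick and P. Sarnak, \emph{On the generalized Ramanujan conjecture for $\GL(n)$}, Proc. Sympos. Pure Math. 66, 1999.

\bibitem[Mar]{Mar} G. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[M{\oe}09]{Moe09} C. M\oe glin, \emph{Comparaison des param\`etres de Langlands et des exposants \`a l'int\'erieur d'un paquet de Langlands}, J. Lie Theory 19 (2009).

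\bibitem[M{\oe}11a]{Moe11a} C. M\oe glin, \emph{Multiplicit\'e 1 dans les paquets d'Arthur aux places $p$-adiques}, Clay Math. Proc. 13, 2011.

\bibitem[M{\oe}11b]{Moe11b} C. M\oe glin, \emph{Conjecture d'Adams pour la correspondance de Howe et filtration de Kudla}, Adv. Lect. Math. 19, 2011.

\bibitem[M{\oe}14]{Moe14} C. M\oe glin, \emph{Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands}, Contemp. Math. 614, 2014.

\bibitem[MR]{MR} C. M\oe glin and D. Renard, \emph{Sur les paquets d'Arthur des groupes classiques r\'eels}, J. Eur. Math. Soc. 22 (2020).

\bibitem[MW86]{MW86} C. M\oe glin and J.-L. Waldspurger, \emph{Sur l'involution de Zelevinski}, J. Reine Angew. Math. 372 (1986).

\bibitem[MW89]{MW89} C. M\oe glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989).

\bibitem[Mui]{Mui} G. Mui\'c, \emph{On certain classes of unitary representations for split classical groups}, Canad. J. Math. 59 (2007).

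\bibitem[MS]{MS} W. M\"uller and B. Speh, \emph{Absolute convergence of the spectral side of the Arthur trace formula for $\GL_n$}, Geom. Funct. Anal. 14 (2004).

\bibitem[Oht]{Oht} T. Ohta, \emph{Classification of admissible nilpotent orbits in the classical real Lie algebras}, J. Algebra 136 (1991).

\bibitem[PR]{PR} G. Prasad and A. Rapinchuk, \emph{Developments on the congruence subgroup problem after the work of Milnor, Bass and Serre}, in: Collected papers of John Milnor V, AMS, 2010.

\bibitem[Sar]{Sar} P. Sarnak, \emph{Notes on the generalized Ramanujan conjectures}, Clay Math. Proc. 4, 2005.

\bibitem[Shi]{Shi} S. W. Shin, \emph{Weak transfer from classical groups to general linear groups}, Essential Number Theory 3 (2024).

\bibitem[Tad86]{Tad86} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986).

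\bibitem[Tad88]{Tad88} M. Tadi\'c, \emph{Geometry of dual spaces of reductive groups (non-Archimedean case)}, J. Analyse Math. 51 (1988).

\bibitem[Tad10]{Tad10} M. Tadi\'c, \emph{On automorphic duals and isolated representations; new phenomena}, J. Ramanujan Math. Soc. 25 (2010).

\bibitem[Tad22]{Tad22} M. Tadi\'c, \emph{On unitarizability and Arthur packets}, Manuscripta Math. 169 (2022); arXiv:2010.14899.

\bibitem[Tai]{Tai} O. Ta\"\i bi, \emph{Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups}, J. Eur. Math. Soc. 21 (2019).

\bibitem[Xu17a]{Xu17a} B. Xu, \emph{On M\oe glin's parametrization of Arthur packets for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Canad. J. Math. 69 (2017).

\bibitem[Xu17b]{Xu17b} B. Xu, \emph{On the cuspidal support of discrete series for $p$-adic quasisplit $Sp(N)$ and $SO(N)$}, Manuscripta Math. 154 (2017).

\end{thebibliography}

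\end{document}
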